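# A Short Proof of the Sequence-Form Characterization of Normal-Form Proper Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normal-form proper equilibrium compares all pure strategies of a player, and an extensive-form game may have exponentially many of them. The equivalence theorem of Hou, Cao and Dang replaces these comparisons with comparisons between sequences: a mixed strategy profile is normal-form proper if and only if its realization plan profile is sequence-form proper. We give a short, self-contained proof for all finite $n$-player games with perfect recall. Each pure strategy first receives a small weight, given by an explicit formula. The rest of the realization plan is then decomposed greedily into pure strategies that are optimal given one of their own sequences, and for these strategies Myerson's inequalities follow at once. No weight has to be corrected afterwards.

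## 1. Introduction

Proper equilibrium (Myerson, 1978) requires a costlier mistake to be much less likely than a cheaper one. In an extensive-form game, this condition concerns the reduced normal form, whose size can be exponential in that of the game tree. A description in terms of sequences is therefore the natural starting point for computation. This paper gives an elementary proof that such a description is exact.

### 1.1. Sequence-Form Characterization

The sequence form (Romanovskii, 1962; Koller and Megiddo, 1992; von Stengel, 1996) describes a strategy by the probabilities with which it plays each sequence of actions. Hou et al. (2026) value a sequence by the best payoff attainable while playing it, and they impose Myerson's condition on sequences ranked by this value. Their Theorem 1 asserts that the resulting concept is equivalent to normal-form proper equilibrium. Zhang et al. (2026) independently obtained a related result and used it to settle the complexity of computing proper equilibria in extensive-form games.

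### 1.2. Existing Proofs

The substantial direction recovers mixed strategies from realization plans. Both existing arguments assign provisional probabilities and then correct them.

Hou et al. (2026) order the free realization-plan variables and associate with them a basis of pure strategies. They assign weights recursively to the other strategies, recompute the basic weights from the realization equations, and estimate the effect of this adjustment in three cases.

Zhang et al. (2026), as outlined in their Section 1.1, start from a product distribution. They shift mass along affine dependencies among pure strategies until the probabilities are ordered by payoff. Each shift alters several probabilities, whose orders of magnitude must be controlled.

### 1.3. Challenges and Contributions

The recovered mixed strategies must meet three requirements. They must reproduce the given realization plans exactly, since any error can change the other players' rankings. They must order all pure strategies correctly. Finally, they must converge to a prescribed profile, because the theorem concerns *every* mixed profile that induces the limiting plans. We meet all three by adding together nonnegative weights. There are two ingredients.

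1. Call a pure strategy *tight* if it is optimal given one of its own sequences. The probability of that sequence already bounds the probability of the strategy well enough. Hence only the non-tight strategies need carefully chosen weights, and one formula provides them.
2. What remains of the realization plan can be placed entirely on tight strategies. This follows by subtracting one strategy at a time, starting from a worst sequence, while preserving a single inequality.

The proof uses no basis, product distribution, or transfer of mass.

Several elements are taken from earlier work. The theorem and the argument for its easy direction are those of Hou et al. (2026). Lemma 1 is the one-deviation principle, essentially one implication of their Lemma 2. We prove it with the dual variables of the best-response problem, as in von Stengel (1996). Weights that decay geometrically with payoff rank appear in Kohlberg and Mertens (1986), and both proofs above take a root of $\varepsilon$ as the ratio. Greedy subtraction is the usual way to decompose a flow, and Celli et al. (2019) apply it to realization plans. Our contribution is the decomposition into tight strategies and its use to eliminate the correction step.

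Section 2 fixes the notation, Section 3 proves the theorem, and Section 4 concludes. Appendix A contains the proof of Lemma 1.

## 2. Preliminaries

Let $\Gamma$ be a finite extensive-form game with perfect recall and player set $N$. Chance moves are allowed, and actions at different information sets are regarded as distinct. Table 1 lists the notation.

**Table 1.** Notation

| Symbol | Explanation |
|---|---|
| $A(I)$ | Actions at information set $I$ |
| $W^i$ | Sequences of player $i$, including the empty sequence $\emptyset$ |
| $\varpi_I$, $\varpi_I a$ | The mover's sequence leading to $I$, and its extension by $a\in A(I)$ |
| $S^i$ | Reduced pure strategies of player $i$ |
| $\sigma^i$, $\gamma^i$ | A mixed strategy and a realization plan of player $i$ |
| $\Lambda^i$ | Realization plans of player $i$ |
| $u^i(s,\sigma^{-i})$ | Expected payoff of $s\in S^i$ against $\sigma^{-i}$ |

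By perfect recall, each nonempty sequence is $\varpi_I a$ for a unique pair $(I,a)$. A reduced pure strategy $s\in S^i$ chooses an action at an information set $I$ of player $i$ exactly when it chooses all actions in $\varpi_I$. If $s$ chooses all actions in $\varpi$, we say that $s$ *plays* $\varpi$ and write $s(\varpi)=1$. Otherwise $s(\varpi)=0$. Every sequence is played by some pure strategy.

A *flow* of player $i$ is a function $x:W^i\to\mathbb R_{\ge0}$ such that
$$
\sum_{a\in A(I)}x(\varpi_I a)=x(\varpi_I)\quad\text{for every information set } I \text{ of player } i. \tag{1}
$$
A flow cannot increase when a sequence is extended. A *realization plan* is a flow with $x(\emptyset)=1$, so every pure strategy is a realization plan. Any weights $\nu:S^i\to\mathbb R_{\ge0}$ induce the flow
$$
R\nu=\sum_{s\in S^i}\nu(s)\,s,
$$
whose value at $\emptyset$ is the total weight. Let $T$ be the set of pairs $(\sigma,\gamma)$ in which $\sigma$ is a mixed strategy profile and $\gamma^i=R\sigma^i$ for all $i\in N$.

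For a terminal history $h$, let $u^i_z(h)$ be player $i$'s payoff, $\pi(h)$ the product of the chance probabilities along $h$, and $\varpi^j_h$ the sequence of player $j$ along $h$. Put
$$
g^i(\varpi,\gamma^{-i})=\sum_{h:\ \varpi^i_h=\varpi}u^i_z(h)\,\pi(h)\prod_{j\in N\setminus\{i\}}\gamma^j(\varpi^j_h).
$$
Since the players randomize independently, summing over terminal histories gives
$$
u^i(s,\sigma^{-i})=\sum_{\varpi\in W^i}s(\varpi)\,g^i(\varpi,\gamma^{-i})\qquad\text{for }(\sigma,\gamma)\in T. \tag{2}
$$
The *maximal payoff* of a sequence $\varpi\in W^i$ is
$$
g^i_m(\varpi,\gamma^{-i})=\max_{x\in\Lambda^i,\ x(\varpi)=1}\ \sum_{\varpi'\in W^i}x(\varpi')\,g^i(\varpi',\gamma^{-i}).
$$

**Definition 1** (Myerson, 1978). A totally mixed profile $\sigma$ is an *$\varepsilon$-normal-form proper equilibrium* if, for all $i\in N$ and $s,t\in S^i$,
$$
u^i(s,\sigma^{-i})<u^i(t,\sigma^{-i})\ \Longrightarrow\ \sigma^i(s)\le\varepsilon\,\sigma^i(t).
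$$
A *normal-form proper equilibrium* is a limit of such profiles along a positive sequence $\varepsilon_k\to0$.

**Definition 2** (Hou et al., 2026). A strictly positive realization plan profile $\gamma$ is an *$\varepsilon$-sequence-form proper equilibrium* if, for all $i\in N$ and $\varpi,\varpi'\in W^i$,
$$
g^i_m(\varpi,\gamma^{-i})<g^i_m(\varpi',\gamma^{-i})\ \Longrightarrow\ \gamma^i(\varpi)\le\varepsilon\,\gamma^i(\varpi'). \tag{3}
$$
A *sequence-form proper equilibrium* is a limit of such profiles along a positive sequence $\varepsilon_k\to0$.

Using limit points in place of limits gives the same concepts, by passing to a subsequence.

## 3. A Proof of the Sequence-Form Characterization

Whenever a player $i$ and the opponents' plans $\gamma^{-i}$ are fixed, we omit the player index and write
$$
g(\varpi)=g^i(\varpi,\gamma^{-i}),\qquad u(x)=\sum_{\varpi\in W}x(\varpi)g(\varpi),\qquad m(\varpi)=g^i_m(\varpi,\gamma^{-i}).
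$$
The definition of $m$ gives
$$
m(\varpi_I a)\le m(\varpi_I),\qquad\text{and}\qquad u(s)\le m(\varpi)\ \text{ whenever } s \text{ plays }\varpi. \tag{4}
$$

### 3.1. Tight Strategies

We name the cases of equality in (4).

**Definition 3.** An action $a\in A(I)$ is *lossless* if $m(\varpi_I a)=m(\varpi_I)$. A pure strategy $s$ is *tight* if $u(s)=m(\varpi)$ for some sequence $\varpi$ that it plays.

**Lemma 1.** *Every information set has a lossless action. If a pure strategy $s$ plays $\varpi$ and all its actions outside $\varpi$ are lossless, then $u(s)=m(\varpi)$.*

Appendix A derives this standard fact from one telescoping sum. In particular, $m(\varpi)$ is attained by a pure strategy that plays $\varpi$. The next lemma is the key step.

**Lemma 2.** *Let $x$ be a flow such that*
$$
x(\varpi)\ \ge\sum_{\varpi':\ m(\varpi')<m(\varpi)}x(\varpi')\qquad\text{for all }\varpi\in W. \tag{5}
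$$
*Then $x=R\nu$ for some nonnegative weights $\nu$ supported on tight strategies.*

*Proof.* We use induction on the size of the support of $x$. If $x=0$, take $\nu=0$. Otherwise, let $\varpi_0$ minimize $m$ over the support.

Every information set $I$ with $x(\varpi_I)>0$ has a lossless action $a$ with $x(\varpi_I a)>0$:

- If $m(\varpi_I)>m(\varpi_0)$, take any lossless action $a$. Then (5) gives $x(\varpi_I a)\ge x(\varpi_0)>0$.
- If $m(\varpi_I)=m(\varpi_0)$, use (1) to take any $a$ with $x(\varpi_I a)>0$. It is lossless because $m(\varpi_0)\le m(\varpi_I a)\le m(\varpi_I)$.

Build a pure strategy $s$ from the root by choosing the actions of $\varpi_0$, together with such an action at every other information set reached. All prefixes of $\varpi_0$ lie in the support of $x$, and hence so does every sequence that $s$ plays. By Lemma 1, $s$ is tight.

Let $\lambda=\min\{x(\varpi):s(\varpi)=1\}>0$. Then $x-\lambda s$ is a flow with smaller support, and it still satisfies (5). Indeed, if $m(\varpi)\le m(\varpi_0)$, the right side of (5) is zero. If $m(\varpi)>m(\varpi_0)$, the left side falls by at most $\lambda$, while the right side includes the term $\varpi_0$ and so falls by at least $\lambda$. Apply the induction hypothesis to $x-\lambda s$ and add weight $\lambda$ to $s$. $\square$

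The following example, which the proof does not use, shows why we let the flow select the strategies instead of fixing a basis.

**Example 1.** A single player chooses $E$, with payoff $1$, or $C$. After $C$, she observes a chance outcome $j\in\{1,2,3\}$ and chooses $a_j$ or $b_j$, always with payoff $0$. For $0<p\le1/5$, let
$$
\gamma(C)=p,\qquad \gamma(Ca_j)=3p/5,\qquad \gamma(Cb_j)=2p/5.
$$
The basis of Hou et al. (2026) consists of $E$ and the four strategies that choose $C$ and at most one $b_j$. Suppose that a mixed strategy inducing $\gamma$ puts weight $q$ outside this basis. Counting the actions $b_j$ gives $6p/5\le(p-q)+3q$, so $q\ge p/10$. The nonbasic weights therefore cannot all be of lower order than $p$. Lemma 2 needs no special treatment of such ties. It yields, for instance, the weights $3p/5$, $2p/5$ and $1-p$ on $\{C,a_1,a_2,a_3\}$, $\{C,b_1,b_2,b_3\}$ and $\{E\}$.

### 3.2. The Equivalence Theorem

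**Theorem 1** (Hou et al., 2026). *Let $(\sigma^*,\gamma^*)\in T$. Then $\sigma^*$ is a normal-form proper equilibrium exactly when $\gamma^*$ is a sequence-form proper equilibrium.*

*Proof.* Let $L=\max_{i\in N}\max\{|S^i|,|W^i|\}$.

$(\Rightarrow)$ Let $\sigma$ be an $\varepsilon$-normal-form proper equilibrium and let $(\sigma,\gamma)\in T$. Then $\gamma$ is strictly positive. Fix a player and suppose that $m(\varpi)<m(\varpi')$. By Lemma 1, some pure strategy $t$ plays $\varpi'$ and has $u(t)=m(\varpi')$. By (4), every $s$ that plays $\varpi$ has $u(s)<u(t)$. Hence, by (2) and Definition 1,
$$
\gamma(\varpi)=\sum_{s:\ s(\varpi)=1}\sigma(s)\le L\varepsilon\,\sigma(t)\le L\varepsilon\,\gamma(\varpi').
$$
Thus $\gamma$ is an $L\varepsilon$-sequence-form proper equilibrium. The implication follows from the continuity of $R$.

$(\Leftarrow)$ Let $\gamma_k\to\gamma^*$, where $\gamma_k$ is an $\varepsilon_k$-sequence-form proper equilibrium and $\varepsilon_k\to0$. Fix a player $i$, define $u$ and $m$ against $\gamma_k^{-i}$, and omit the indices $i$ and $k$. Put
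$$
\delta=\varepsilon^{1/L},\qquad \theta=(1-2L\delta)\min_{\varpi:\ \gamma^*(\varpi)>0}\frac{\gamma(\varpi)}{\gamma^*(\varpi)}.
$$
As $k\to\infty$, we have $\delta\to0$ and $\theta\to1$. Take $k$ so large that $2L\delta<1$ and $\theta\sigma^*(s)>\varepsilon$ for every $s$ in the support of $\sigma^*$.

Every such $s$ is tight. Indeed, if it chooses $a$ at $I$, then
$$
\gamma(\varpi_I a)\ge\theta\gamma^*(\varpi_I a)\ge\theta\sigma^*(s)>\varepsilon\ge\varepsilon\gamma(\varpi_I).
$$
So $a$ is lossless by (3) and (4), and Lemma 1 applies with $\varpi=\emptyset$.

*Construction.* For $s\in S$, define
$$
r(s)=\bigl|\{t\in S:u(t)\ge u(s)\}\bigr|,\qquad c(s)=\min\{\gamma(\varpi):m(\varpi)\ge u(s)\},\qquad \mu(s)=\delta^{r(s)}c(s).
$$
By (4), the minimum includes every sequence $\varpi$ that $s$ plays, so $0<\mu(s)\le\delta\gamma(\varpi)$ for each of them. Hence $R\mu\le L\delta\gamma$. Since also $\theta\gamma^*\le(1-2L\delta)\gamma$, the remainder
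$$
x=\gamma-\theta\gamma^*-R\mu
$$
is a flow with $L\delta\gamma\le x\le\gamma$. It satisfies (5), because (3) and $\varepsilon\le\delta$ give
$$
\sum_{\varpi':\ m(\varpi')<m(\varpi)}x(\varpi')\le L\varepsilon\,\gamma(\varpi)\le x(\varpi).
$$
Write $x=R\nu$ as in Lemma 2, and set
$$
\sigma=\theta\sigma^*+\mu+\nu .
$$
Then $R\sigma=\gamma$. Evaluating at $\emptyset$ shows that $\sigma$ is a mixed strategy, and it is totally mixed because $\mu>0$. Moreover, $\mu+\nu$ is nonnegative with total weight $1-\theta$, so $\sigma\to\sigma^*$ as $k\to\infty$.

*Properness.* Let $u(s)<u(t)$. Then $c(s)\le c(t)$ and $r(t)+1\le r(s)\le L$.

- If $s$ is not tight, then $\sigma^*(s)=\nu(s)=0$, so $\sigma(s)=\mu(s)\le\delta^{r(s)}c(t)$.
- If $s$ is tight, it plays some $\varpi$ with $m(\varpi)=u(s)<u(t)$. Applying (3) to $\varpi$ and a sequence attaining $c(t)$ gives $\sigma(s)\le\gamma(\varpi)\le\varepsilon\,c(t)=\delta^Lc(t)$.

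In both cases,
$$
\sigma(s)\le\delta^{r(t)+1}c(t)=\delta\,\mu(t)\le\delta\,\sigma(t).
$$

Carrying out the construction for every player gives, for all large $k$, a profile $\sigma_k$ with $(\sigma_k,\gamma_k)\in T$. By (2), the payoffs $u(s)$ used above are exactly $u^i(s,\sigma_k^{-i})$. Thus $\sigma_k$ is an $\varepsilon_k^{1/L}$-normal-form proper equilibrium, and $\sigma_k\to\sigma^*$. $\square$

The same construction with $\theta=0$ gives a statement without limits. If $\varepsilon<(2L)^{-L}$, then every $\varepsilon$-sequence-form proper equilibrium is induced exactly by an $\varepsilon^{1/L}$-normal-form proper equilibrium.

## 4. Conclusion

We have proved the equivalence of normal-form and sequence-form proper equilibrium from the one-deviation principle and one greedy decomposition. The approximating strategy is a sum of three nonnegative terms. The term $\theta\sigma^*$ fixes the limit, $\mu$ ranks the pure strategies, and $\nu$ completes the realization plan using tight strategies only. The argument covers any number of players, chance moves, arbitrary payoff ties, and every mixed profile that induces the limiting plans.

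## Appendix A. Proof of Lemma 1

Working backwards from the longest sequences, define
$$
v(\varpi)=g(\varpi)+\sum_{I:\ \varpi_I=\varpi}V(I),\qquad V(I)=\max_{a\in A(I)}v(\varpi_I a).
$$
For $a\in A(I)$, put $d(a)=V(I)-v(\varpi_I a)\ge0$. Each information set has an action with $d(a)=0$. For any realization plan $x$, equation (1) gives
$$
u(x)=\sum_{\varpi}x(\varpi)v(\varpi)-\sum_I x(\varpi_I)V(I)=v(\emptyset)-\sum_I\sum_{a\in A(I)}x(\varpi_I a)\,d(a).
$$
If $x(\varpi)=1$, then $x$ equals $1$ on every prefix of $\varpi$, so
$$
u(x)\le v(\emptyset)-\sum_{a\in\varpi}d(a).
$$
Equality holds for every pure strategy that plays $\varpi$ and has $d(a)=0$ at all its other actions, and such a strategy exists. The right side is therefore $m(\varpi)$. It follows that $d(a)=m(\varpi_I)-m(\varpi_I a)$, so the lossless actions are exactly those with $d(a)=0$. Both assertions follow. $\square$
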